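# On Numeric Functions in the Simply Typed λ-calculus With and Without a Change of Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwichtenberg showed that the simply typed λ-calculus defines exactly the extended polynomials on Church numerals over the base type. If the numerals are taken over an arbitrary type, the same for the inputs and the output, and terms are compared up to βη, then one can also test the inputs against constants and modulo constants. Zakrzewski conjectured in 2007 that nothing else is gained. We prove this conjecture. We also determine which functions are definable when the input types may differ from the output type but do not have a larger order. In one variable, they are the eventually quasi-polynomial functions. Both proofs rest on evaluation in finite models.

## 1 Introduction

**Church numerals.** For a simple type $\tau$, let $\mathtt{Nat}[\tau]=(\tau\to\tau)\to\tau\to\tau$. The number $n$ is encoded in this type by $\overline n=\lambda f.\lambda x.\,f^n x$. A function $F:\mathbb N^k\to\mathbb N$ is *definable at* $(\sigma_1,\dots,\sigma_k;\tau)$ if there is a closed term
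$$E:\mathtt{Nat}[\sigma_1]\to\dots\to\mathtt{Nat}[\sigma_k]\to\mathtt{Nat}[\tau]$$
such that $E\,\overline{n_1}\cdots\overline{n_k}=_{\beta\eta}\overline{F(n_1,\dots,n_k)}$ for all inputs. The classical result concerns the base type $o$.

**Theorem 1.1** (Schwichtenberg [8]). *The functions definable at $(o,\dots,o;o)$ are the* extended polynomials*, obtained by composition from the projections, $0$, $1$, addition, multiplication and the conditional on zero.*

Zaionc [9] and Leivant [4] extended this theorem to other data types, still over the base type.

**Changing the type of the numerals.** Fortune, Leivant and O'Donnell [2] observed that suitable choices of $\sigma_j$ and $\tau$ make the predecessor and exponentiation definable. They also report Statman's result that no choice works for equality or subtraction. Describing all the functions obtained in this way is an open problem, see [7].

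A function is *strictly definable* if it is definable at $(\tau,\dots,\tau;\tau)$ for some $\tau$. This is the natural notion if one wants a single type of numerals on which programs can be composed. It was commonly believed to give only the extended polynomials, until Zakrzewski showed otherwise. Let $\mathcal G$ be the closure under composition of the extended polynomials and of the following functions, for all $l\ge1$:
$$(m,n_0,\dots,n_{l-1})\mapsto n_{m\bmod l},\qquad\quad (m,n_0,n_1)\mapsto\text{if }m\le l\text{ then }n_0\text{ else }n_1 .$$

**Theorem 1.2** (Zakrzewski [10]). *Every function in $\mathcal G$ is strictly definable.*

He conjectured the converse and supported it with partial results, notably on functions of finite range. To our knowledge, the conjecture has remained open.

**Our contributions.** Given a *threshold* $t\ge0$ and a *period* $p\ge1$, write each $n\in\mathbb N$ as
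$$n=\mathrm{rem}(n)+p\cdot\mathrm{quo}(n),$$
where $\mathrm{rem}(n)=n$ if $n<t$, and $t\le\mathrm{rem}(n)<t+p$ otherwise. A *cell* is the set of all tuples in $\mathbb N^k$ with a given tuple of remainders. We call $F$ *piecewise polynomial* if, for some $t$ and $p$, it agrees on each cell with a polynomial in $\mathbb N[X_1,\dots,X_k]$. Our main result proves the conjecture.

**Theorem 1.3.** *For $F:\mathbb N^k\to\mathbb N$, the following are equivalent:*

1. *$F$ is strictly definable;*
2. *$F$ is piecewise polynomial;*
3. *$F\in\mathcal G$.*

The proof passes through a second characterization. We call $F$ *piecewise polynomial in the quotients* if, for some $t$ and $p$, it has on each cell the form $Q(\mathrm{quo}(n_1),\dots,\mathrm{quo}(n_k))$ with $Q\in\mathbb N[X_1,\dots,X_k]$.

**Theorem 1.4.** *A function is definable at some $(\sigma_1,\dots,\sigma_k;\tau)$ in which no $\sigma_j$ has a larger order than $\tau$ if and only if it is piecewise polynomial in the quotients.*

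For example, the predecessor, $\lfloor n/2\rfloor$, $n(n+1)/2$ and $n^2-n$ can be defined with input and output types of the same order. None of them is strictly definable, at any type. A function of superpolynomial growth needs an input type of larger order than its output type.

Our method comes from Nguyễn's proof [6] that, without type fixpoints, the elementary affine λ-terms of type $!\mathtt{Str}\multimap\ !!\mathtt{Bool}$ decide only regular languages. That proof builds on Hillebrand and Kanellakis [3] and has two stages. A syntactic analysis, which uses stratification, first isolates the iterations of a program. Evaluation in a finite semantics then replaces the Church-encoded input by an element of a finite monoid. We follow the same two stages, with the order of types in the place of exponential depth.

The new difficulty is that the output is an unbounded number. Evaluating it directly in finite models shows only that a strictly definable function preserves certain congruences. This is not enough: $n^2-n$ preserves equality of remainders for every $p$ and every $t\ge2$. We therefore evaluate something else.

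- We give separate names to the occurrences of the successor variable $f$ in the unfolded program, and show that each name appears at most once in the output. Whether it appears is a yes/no question, which a finite model can answer. This gives Theorem 1.4.
- When the input and output types coincide, an iteration that produces output at three different steps must use its whole state space to do so. It then has no room left to tell one step from another. This excludes negative and fractional coefficients, and gives Theorem 1.3.

Following occurrences through a reduction by naming them is a classical technique, see [5]. Counting marked positions with a finite monoid is also standard in automata theory.

**Plan of the paper.** Section 2 recalls the finite semantics. Section 3 constructs the terms needed for both theorems. The upper bounds are proved in Section 4 for Theorem 1.4, and in Section 5 for Theorem 1.3.

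## 2 Simple types and their finite semantics

Types are generated by $\sigma,\tau::=o\mid\sigma\to\tau$. Further base types would change nothing, since replacing them by $o$ preserves orders and βη-equations. The *order* of $o$ is $0$. The order of $\sigma_1\to\dots\to\sigma_r\to o$, for $r\ge1$, is one more than the largest order of a $\sigma_i$. We use strong normalization, confluence and η-long β-normal forms without comment [1].

For $q\ge2$, the *model of size $q$* interprets $o$ by $[\![o]\!]=\{0,\dots,q-1\}$, and $\sigma\to\tau$ by the set of all functions from $[\![\sigma]\!]$ to $[\![\tau]\!]$. Terms that are βη-equal have the same denotation. We need two elementary facts about these models.

**Proposition 2.1** (Periodicity). *Suppose that $[\![\sigma]\!]$ has at most $t$ elements, and let $p=t!$. Then the denotation of $\overline n:\mathtt{Nat}[\sigma]$ depends only on $\mathrm{rem}(n)$.*

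*Proof.* Every map $g$ from a set with at most $t$ elements to itself satisfies $g^{t+p}=g^t$. ∎

**Proposition 2.2** (Gap between orders). *Let $\tau$ have order $d\ge1$, and let $\sigma_1,\dots,\sigma_l$ have orders below $d$. In all sufficiently large models, $[\![\tau]\!]$ has more elements than $[\![\sigma_1]\!]\times\dots\times[\![\sigma_l]\!]$.*

*Proof.* Put $2_0(y)=y$ and $2_{e+1}(y)=2^{2_e(y)}$. For fixed $e$, the functions of $q$ that are bounded by $2_e(\pi(q))$ for some polynomial $\pi$ are closed under products. By induction on types, a type of order $e$ therefore has between $2_e(q)$ and $2_e(\pi(q))$ elements, for some polynomial $\pi$. Finally, $2_d(q)=2_{d-1}(2^q)$ eventually exceeds any $2_{d-1}(\pi(q))$. ∎

## 3 Extensional completeness

We first compare $\mathcal G$ with the piecewise polynomial functions.

**Proposition 3.1.** *A function belongs to $\mathcal G$ if and only if it is piecewise polynomial.*

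*Proof.* The generators of $\mathcal G$ are piecewise polynomial. Raising the threshold or multiplying the period refines the cells, so finitely many piecewise polynomial functions can share the same $t$ and $p$. Equality of remainders is compatible with addition and multiplication. A polynomial with natural coefficients therefore has a constant remainder on each cell, and closure under composition follows.

Conversely, nested conditionals from $\mathcal G$ can determine the remainder of each argument and then select the polynomial of the corresponding cell. ∎

At every type $\tau$, the terms $\lambda m\,n\,f\,x.\,m\,f\,(n\,f\,x)$ and $\lambda m\,n\,f.\,m\,(n\,f)$ define addition and multiplication. So every polynomial with natural coefficients is definable at $(\tau,\dots,\tau;\tau)$. It remains to compute remainders and quotients.

Fix $t$ and $p$, and put $s=t+p$. For $r<s$, let $r^+=\mathrm{rem}(r+1)$. Let $\mathtt{Fin}=o\to\dots\to o\to o$, with $s$ arguments, and let $\pi_r=\lambda y_0\dots y_{s-1}.\,y_r$. The next proposition is Zakrzewski's Theorem 1.2. We include its short proof.

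**Proposition 3.2.** *Every piecewise polynomial function is strictly definable.*

*Proof.* Take $\tau=\mathtt{Fin}$ and $\delta=\lambda u\,y_0\dots y_{s-1}.\,u\,y_{0^+}\cdots y_{(s-1)^+}$. Then $\overline n\,\delta\,\pi_0=_{\beta\eta}\pi_{\mathrm{rem}(n)}$. For any terms $U_0,\dots,U_{s-1}:\tau$, it follows that
$$\lambda\vec y.\ \overline n\,\delta\,\pi_0\,(U_0\,\vec y)\cdots(U_{s-1}\,\vec y)\;=_{\beta\eta}\;U_{\mathrm{rem}(n)} .$$
Under the binders for the inputs, $f$ and $x$, we nest $k$ such case distinctions. In each branch we put the polynomial of the corresponding cell, applied to $f$ and $x$. ∎

**Proposition 3.3.** *Every function that is piecewise polynomial in the quotients is definable at some $(\sigma,\dots,\sigma;\tau)$, where $\sigma$ and $\tau$ both have order $2$.*

*Proof.* Take $\tau=\mathtt{Fin}\to o$ and $\sigma=\mathtt{Fin}\to\tau$. The type $\sigma$ holds $s$-tuples of terms of type $\tau$: the term
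$$\langle U_0,\dots,U_{s-1}\rangle=\lambda u\,y.\,u\,(U_0\,y)\cdots(U_{s-1}\,y)$$
satisfies $\langle U_0,\dots,U_{s-1}\rangle\,\pi_r=_{\beta\eta}U_r$. We then have
$$\overline n\,\big(\lambda z.\,\langle z\pi_1,\dots,z\pi_{s-1},z\pi_t\rangle\big)\,\langle U_0,\dots,U_{s-1}\rangle\,\pi_0=_{\beta\eta}U_{\mathrm{rem}(n)},$$
$$\overline n\,\big(\lambda z.\,\langle z\pi_1,\dots,z\pi_{s-1},f(z\pi_t)\rangle\big)\,\langle x,\dots,x\rangle\,\pi_0=_{\beta\eta}f^{\mathrm{quo}(n)}x .$$
Indeed, both terms follow the map $r\mapsto r^+$ for $n$ steps from $0$, and the second emits an $f$ at each step from $s-1$ to $t$. The first equation gives case distinctions on remainders. The second gives the quotients in $\mathtt{Nat}[\tau]$, where we can apply any polynomial to them. ∎

**Remark 3.4.** For $k=1$, the functions of Theorem 1.4 are exactly the eventually quasi-polynomial functions $\mathbb N\to\mathbb N$. To see the less obvious inclusion, let $R$ be a rational polynomial taking natural values on a progression of period $p$, and let $e$ be a common denominator of its coefficients. For every large $n_0$ in the progression, Taylor's formula shows that $R(n_0+epX)$ has natural coefficients.

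## 4 Inputs of no larger order (proof of Theorem 1.4)

Throughout this section, $E$ defines $F$ at $(\sigma_1,\dots,\sigma_k;\tau)$, the type $\tau$ has order $d$, and every $\sigma_j$ has order at most $d$. Substituting $o\to o$ for $o$ raises all orders by one and preserves βη-equations, so we may assume that $d\ge1$. A variable is *small* if its type has order below $d$.

### 4.1 Some lemmas on labelled terms

We fix a variable $x:\tau$ and an infinite supply of variables of type $\tau\to\tau$, called *labels*. Neither $x$ nor the labels are ever bound. A term $N:o$ has the *trace* $a_1\cdots a_m$ if the $a_i$ are labels and
$$N=_{\beta\eta}\big(a_1(a_2(\cdots(a_m\,x)\cdots))\big)\,\vec y$$
for some variables $\vec y$. The right-hand side is βη-normal, so a term has at most one trace.

A renaming of labels, injective or not, commutes with reduction and preserves βη-normality. Hence a term has a trace if and only if its renamed version has one, and the two traces correspond letter by letter. In particular, we can give distinct names to all the occurrences of labels in $N$. This determines the occurrence that each letter of the trace *comes from*.

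We write $P^\circ$ for the copy of a term $P$ in which each label $a$ is replaced by a fresh *marked* label $a^\circ$. During reduction, a subterm may be duplicated and its copies passed to one another. The first lemma singles out the copy that is responsible for a given letter.

**Lemma 4.1** (Localization). *Let $N$ have the trace $a_1\cdots a_m$, and suppose that $a_i$ comes from within a subterm $P:\tau$. Let $\vec w$ list the variables that are free in $P$ and bound in $N$. Then there are terms $\vec V,\vec U$ without marked labels such that:*

- *the term $P^\circ[\vec w:=\vec V]\,\vec U$ has a trace;*
- *erasing the marks turns this trace into $a_{i'}\cdots a_m$ for some $i'\le i$;*
- *its letter corresponding to $a_i$ is marked.*

*Proof.* After a renaming, which we undo at the end, the labels of $P$ form a set $\Omega$ and occur nowhere else in $N$. Let $H=\lambda\vec w\,\vec y.\,P\,\vec y$, where $P\,\vec y:o$. This term is an abstraction, since $\tau\ne o$. Replacing $P$ in $N$ by $h\,\vec w$, for a fresh variable $h$, gives a term $N_0$ with $N_0[h:=H]=_{\beta\eta}N$.

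We prove the conclusion for every $N_0:o$ without labels from $\Omega$ such that $N_0[h:=H]$ has a trace with a distinguished letter in $\Omega$. We use lexicographic induction, first on the length of the trace and then on the maximal length of a β-reduction from $N_0[h:=H]$.

If $N_0$ is not β-normal, we contract a redex and apply the induction hypothesis. Otherwise its head variable is a label or $h$, since the trace is nonempty.

- Suppose that $N_0=b\,A\,\vec U$ for a label $b$. The trace starts with $b\notin\Omega$, so the distinguished letter is a later one. We apply the induction hypothesis to $A\,\vec y$ with $\vec y$ fresh, which yields the rest of the trace.
- Suppose that $N_0=h\,\vec V\,\vec U$, and put $N_1=H^\circ\,\vec V\,\vec U$. Erasing the marks in $N_1[h:=H]$ gives $N_0[h:=H]$. So these two terms have corresponding traces and the same maximal reduction length.

  If the distinguished letter is marked in the trace of $N_1[h:=H]$, then $\vec V[h:=H]$ and $\vec U[h:=H]$ are the required terms.

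  If not, that letter still belongs to $\Omega$. We rename the marked labels of $N_1$ to fresh unmarked labels outside $\Omega$, contract its head redex, and apply the induction hypothesis. In the terms obtained, we rename these fresh labels back to the original labels in $\Omega$. ∎

The second lemma plays the role of stratification. It says that the continuation of a trace cannot be supplied through small variables.

**Lemma 4.2** (Nesting). *Let $N$ have the trace $a_1\cdots a_m$, and let $i<m$. Suppose that $a_i$ comes from the head of a subterm $a_i\,A$, and that all variables free in $A$ and bound in $N$ are small. Then $a_{i+1}$ comes from within $A$.*

*Proof.* We may assume that no label occurs twice in $N$. Apply Lemma 4.1 to $P=a_i\,A$. The label $a_i^\circ$ occurs in none of $A^\circ$, $\vec V$, $\vec U$. So it appears in the trace of $a_i^\circ\,(A^\circ[\vec w:=\vec V])\,\vec U$ only as the first letter. It follows that
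$$A^\circ[\vec w:=\vec V]=_{\beta\eta}b\,C$$
for some term $C$, where $b$ is $a_{i+1}^\circ$ or $a_{i+1}$. In the first case, $a_{i+1}$ occurs in $A$, as required.

In the second case, $b$ does not occur in $A^\circ$. Take any finite model and fix the values of all free variables other than $b$. Interpret $b$ as the constant function with value $c\in[\![\tau]\!]$. The equation becomes
$$[\![\lambda\vec w.\,A^\circ]\!]\big([\![\vec V]\!]\big)=c .$$
The function $[\![\lambda\vec w.\,A^\circ]\!]$ does not depend on $c$. It is therefore a surjection onto $[\![\tau]\!]$ from the product of the denotations of the types of $\vec w$. These variables are small, so this contradicts Proposition 2.2. ∎

### 4.2 Syntactic analysis

Write the η-long β-normal form of $E$ as $\lambda\nu_1\dots\nu_k\,f\,x.\,T$, with $T:\tau$. In $T$, every occurrence of $f$ is applied to an argument. Every occurrence of $\nu_j$ is the head of a subterm $\nu_j\,G\,S$ with $G=\lambda z.\,C$ and $z,C,S:\sigma_j$. We call this subterm an *iteration*, with *step* $G$ and *seed* $S$.

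Apart from the variables $z$ of the steps, all variables bound in $T$ are small. Indeed, $T$ itself, the bodies $C$ of the steps, and all arguments other than steps have types of order at most $d$.

Fix an input $\vec n$. The *unfolding* $M$ of $T$ is obtained in two stages.

1. Recursively replace each iteration $\nu_j\,G\,S$ by
$$G_1(G_2(\cdots(G_{n_j}\,S)\cdots)),$$
where the $G_i$ are copies of $G$. We call these copies the *blocks* of the unfolded iteration.
2. Replace all occurrences of $f$ by pairwise distinct labels.

We order the labels by their position in $M$, from left to right. A label is specified by an occurrence $\varphi$ of $f$ in $T$, together with one block index for each step that contains $\varphi$.

Renaming every label back to $f$ gives a term that is βη-equal to $f^{F(\vec n)}x$. So $M\,\vec y$ has a trace of length $F(\vec n)$, which we call *the trace of $M$*.

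For instance, omitting η-expansions, let $T=\nu_1\,(\lambda z.\,\nu_2\,(\lambda z'.\,f\,z')\,z)\,x$. Then $M$ has $n_1n_2$ labels, and all of them appear in the trace. For $T=\nu_1\,(\lambda z.\,f\,x)\,x$, only the label of the first block appears.

The *flattening* $M^\flat$ is obtained by contracting the redexes formed by the blocks. Precisely, $((\lambda z.\,C)\,Y)^\flat=C^\flat[z:=Y^\flat]$ when $\lambda z.\,C$ is a block, and $(-)^\flat$ commutes with all other term constructors. We have $M^\flat=_\beta M$, and all variables bound in $M^\flat$ are small.

**Lemma 4.3.** *The trace of $M$ is strictly increasing. In particular, $F(\vec n)$ is the number of labels that appear in it.*

*Proof.* In $M^\flat$, every occurrence of a label is applied to an argument containing only larger labels. This follows by induction on $M$: in a block redex $(\lambda z.\,C)\,Y$, the labels of $Y$ are larger than those of $C$, so substituting $Y^\flat$ for $z$ preserves the property. Now apply Lemma 4.2 to each pair of consecutive letters in the trace of $M^\flat\,\vec y$. ∎

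### 4.3 Semantic evaluation

We work in the model of size $2$. Let $t$ bound the cardinalities of all the $[\![\sigma_j]\!]$, and let $p=t!$.

Fix an occurrence $\varphi$ of $f$ in $T$. Suppose that the steps containing it belong to iterations on $\nu_{j_1},\dots,\nu_{j_l}$, listed from the outside in. Its labels are then the tuples $(\varphi,i_1,\dots,i_l)$ with $1\le i_e\le n_{j_e}$.

**Lemma 4.4.** *Whether $(\varphi,i_1,\dots,i_l)$ appears in the trace depends only on $\varphi$ and on the remainders of the numbers $n_j$, $i_e-1$ and $n_{j_e}-i_e$.*

*Proof.* We build a term $T_\varphi$ that does not depend on the input. First replace the occurrence $\varphi$ by a new variable $f'$. Then treat the $l$ iterations from the inside out. If the $e$-th one has become $\nu_{j_e}\,G'\,S$, and its step was originally $G$, replace it by
$$\mu_e\,G\,\big(G'\,(\mu'_e\,G\,S)\big),$$
where $\mu_e,\mu'_e:\mathtt{Nat}[\sigma_{j_e}]$ are new variables.

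Substitute the numerals of $n_j$, $i_e-1$ and $n_{j_e}-i_e$ for $\nu_j$, $\mu_e$ and $\mu'_e$ respectively. The result is βη-equal to $M$ with the label $(\varphi,i_1,\dots,i_l)$ renamed to $f'$ and all other labels renamed to $f$.

Let $\mathbf 0,\mathbf 1\in[\![\tau]\!]$ be the two constant functions. Interpret $x$ by $\mathbf 0$, $f$ by the identity, and $f'$ by the constant map with value $\mathbf 1$. The denotation is then $\mathbf 1$ if the label appears in the trace, and $\mathbf 0$ otherwise. By compositionality and Proposition 2.1, this denotation depends only on the listed remainders. ∎

**Proposition 4.5.** *The function $F$ is piecewise polynomial in the quotients.*

*Proof.* For $u,v<t+p$, let
$$N_{u,v}(n)=\#\{\,i\mid 1\le i\le n,\ \mathrm{rem}(i-1)=u,\ \mathrm{rem}(n-i)=v\,\}.$$
By Lemmas 4.3 and 4.4, once the remainders of $n_1,\dots,n_k$ are fixed, $F(\vec n)$ is a fixed finite sum of products of the form $\prod_{e=1}^{l}N_{u_e,v_e}(n_{j_e})$.

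We claim that for $n_0\ge2(t+p)$, the number $N_{u,v}(n_0+pm)$ is a polynomial in $m$ with natural coefficients.

- If $u<t$ or $v<t$, there is only one candidate for $i$. Whether it qualifies does not depend on $m$, so the polynomial is $0$ or $1$.
- If $u,v\ge t$, we are counting the solutions of $u+v+1+p(e+e')=n_0+pm$ with $e,e'\in\mathbb N$. The number $n_0-u-v-1$ is positive. If $p$ does not divide it, there are no solutions. Otherwise there are $(n_0-u-v-1)/p+1+m$ solutions.

The proposition follows, with threshold $2(t+p)$ and period $p$. ∎

Together with Proposition 3.3, this proves Theorem 1.4.

## 5 Strict definability (proof of Theorem 1.3)

We keep the notation of Section 4 and now assume that $\sigma_1=\dots=\sigma_k=\tau$. Proposition 4.5 describes $F$ on each cell by a polynomial in $\vec n$ with rational coefficients. We have to show that the coefficients can be taken in $\mathbb N$. Other coefficients could arise if an iteration produced output at, say, all its blocks but the first, or at every second block. We show that this cannot happen.

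### 5.1 A lemma on finite sets

Let $D$ and $\Lambda$ be finite sets. A *valuation* is a map $\theta:\Lambda\to D^D$. It extends to words by $\theta(a_1\cdots a_l)=\theta(a_1)\circ\dots\circ\theta(a_l)$. We use three pieces of notation:

- $\iota$ is the valuation that sends every letter to the identity;
- $[a\mapsto e]$ sends $a$ to $e$ and all other letters to the identity;
- $\hat c\in D^D$ is the constant map with value $c$.

**Lemma 5.1.** *Let $g$ be a function from valuations to $D^D$. Let $\xi,\zeta\in D$, let $L,R:D\to\{0,1\}$ be surjective, and let $w_1,\dots,w_n\in\Lambda^*$ be words, none of which repeats a letter. Suppose that for all valuations $\theta_1,\dots,\theta_n$,*
$$L\big(g(\theta_1)\circ\dots\circ g(\theta_n)(\xi)\big)=R\big(\theta_1(w_1)\circ\dots\circ\theta_n(w_n)(\zeta)\big).\tag{1}$$
*If at least three of the words are nonempty, then all $n$ words have the same set of letters.*

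*Proof.* Choose $i<j<l$ such that $w_i,w_j,w_l$ are nonempty. Let $a$ be a letter of $w_i$ and $b$ a letter of $w_l$. In (1), take
$$\theta_i=[a\mapsto e],\qquad\theta_j=\theta,\qquad\theta_l=[b\mapsto\hat c],$$
and take $\iota$ at all other indices. Grouping the factors on either side of the $j$-th one gives
$$K_e\big(g(\theta)(Z(c))\big)=R\big(e(\theta(w_j)(c))\big).$$
Here $K_e:D\to\{0,1\}$ does not depend on $\theta$ or $c$, and $Z:D\to D$ does not depend on $e$ or $\theta$. As $e$ ranges over $D^D$, the maps $R\circ e$ separate the points of $D$. Therefore
$$g(\theta)(Z(c))=g(\theta')(Z(c'))\quad\Longrightarrow\quad\theta(w_j)(c)=\theta'(w_j)(c').\tag{2}$$

Taking $\theta=\theta'=\iota$ shows that $Y=g(\iota)\circ Z$ is injective. Since $D$ is finite, $Y$, $Z$ and $g(\iota)$ are all bijections. So for any $\theta$ and $c$ there is a $c'$ with $g(\theta)(Z(c))=Y(c')$, and (2) gives $c'=\theta(w_j)(c)$. In other words,
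$$g(\theta)=Y\circ\theta(w_j)\circ Z^{-1}\qquad\text{for every valuation }\theta.\tag{3}$$

Now consider any index $h$ and any letter $a'\in\Lambda$. In (1), take $\theta_h=[a'\mapsto\hat c]$ and take $\iota$ elsewhere. We regard both sides as functions of $c$.

The right-hand side is $R(c)$ if $a'$ occurs in $w_h$, and is constant otherwise. By (3), the left-hand side is $L(g(\iota)^{h-1}(Y(c)))$ if $a'$ occurs in $w_j$, and is constant otherwise. Neither $R$ nor $L\circ g(\iota)^{h-1}\circ Y$ is constant. Hence $a'$ occurs in $w_h$ if and only if it occurs in $w_j$. ∎

### 5.2 Uniformity of iterations

The *contribution* of a subterm of $M$ is the number of its labels that appear in the trace of $M$.

**Lemma 5.2.** *Let $I=G_1(\cdots(G_n\,S)\cdots)$ be an unfolded iteration in $M$. Either at most two of its blocks have a nonzero contribution, or all its blocks have the same contribution.*

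*Proof.* Call the labels of $G_1,\dots,G_n$ the *block labels*. We may assume that one of them appears in the trace. Let $a_i$ be the first such letter.

*Isolating one copy of the iteration.* Flattening affects $I^\flat$ in two ways. It is copied whenever it lies in the argument of a block redex. It undergoes a substitution whenever it lies in the body of a block. In the second case the substituted term comes from a part of $M$ disjoint from $I$, so it contains no block label. Consequently, in $N=M^\flat\,\vec y$, the letter $a_i$ comes from within a subterm
$$P=I^\flat[\rho]:\tau,$$
where the substitution $\rho$ introduces no block label.

Apply Lemma 4.1 to $P$, and put $N'=(\lambda\vec w.\,P^\circ)\,\vec V\,\vec U$. In the trace of $N'$, the letter corresponding to $a_i$ is marked.

Marked labels occur in $N'$ only within $P^\circ$, where each is applied to an argument containing only marked labels. Moreover, all variables bound in $\lambda\vec w.\,P^\circ$ are small. By Lemma 4.2, every letter that follows a marked letter in the trace of $N'$ is marked. Since $a_i$ was the first block label in the trace of $M$, the marked block labels in the trace of $N'$ are exactly the marked versions of the block labels in the trace of $M$, in the same order.

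*Evaluating this copy.* We have
$$N'=_{\beta\eta}G'_1(\cdots(G'_n\,S')\cdots)\,\vec U,$$
where $G'_h=(G_h[\rho])^\circ[\vec w:=\vec V]$, and $S'$ is obtained from $S$ in the same way. In this expression, the marked labels of the $h$-th block occur only in $G'_h$. The terms $G'_1,\dots,G'_n$ differ only in the names of these labels. We may thus identify the labels of each block with one common set $\Lambda$.

Let $w_h\in\Lambda^*$ list the labels of $G_h$ that appear in the trace of $M$. By Lemma 4.3, no $w_h$ repeats a letter, and these words appear in the trace in the order $w_1,\dots,w_n$.

Take the model of size $2$, and let $D=[\![\tau]\!]$. Interpret the marked labels of the $h$-th block by a valuation $\theta_h$, and all other labels by the identity. Give arbitrary fixed values to the remaining free variables. Then $G'_h$ denotes $g(\theta_h)$, for a function $g$ that does not depend on $h$. The denotations of $S'$ and $\vec U$ do not depend on the valuations.

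The βη-equation defining the trace of $N'$ now becomes equation (1), with the following data:

- $\xi$ and $\zeta$ are the denotations of $S'$ and $x$;
- $L$ is evaluation at the denotations of $\vec U$;
- $R$ is evaluation at the values of the variables $\vec y$ in that equation.

Both $L$ and $R$ are surjective, because $D$ contains the two constant functions. Lemma 5.1 applies, and the contribution of $G_h$ is the length of $w_h$. ∎

### 5.3 The coefficients

**Lemma 5.3.** *There is a finite set $\mathcal P\subseteq\mathbb N[X_1,\dots,X_k]$ such that, for every input $\vec n$, we have $F(\vec n)=Q(\vec n)$ for some $Q\in\mathcal P$.*

*Proof.* By recursion on the structure of $T$, we define finite sets of polynomials, each containing $0$. Sums and multiples of sets are taken elementwise.
$$\begin{aligned}
\mathcal P(f)&=\{0,1\},\\
\mathcal P(y)&=\{0\}&&\text{for the other variables},\\
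\mathcal P(\lambda y.\,U)&=\mathcal P(U),\\
\mathcal P(\nu_j\,G\,S)&=\Big(X_j\,\mathcal P(G)\ \cup\ \big(\mathcal P(G)+\mathcal P(G)\big)\Big)+\mathcal P(S),\\
\mathcal P(U\,V)&=\mathcal P(U)+\mathcal P(V)&&\text{for the other applications}.
\end{aligned}$$

We claim that, for every input $\vec n$, each copy in $M$ of the unfolding of $U$ has contribution $Q(\vec n)$ for some $Q\in\mathcal P(U)$. The proof is by induction on $U$, and only iterations need an argument. By Lemma 5.2, the total contribution of the blocks is either $n_j$ times the contribution of one block, or the sum of the contributions of at most two blocks. These are the two cases in the definition.

By Lemma 4.3, the contribution of $M$ is $F(\vec n)$. So we can take $\mathcal P=\mathcal P(T)$. ∎

The polynomial in Lemma 5.3 depends on the input. Proposition 4.5 lets us choose it uniformly on each cell.

**Proposition 5.4.** *Every strictly definable function is piecewise polynomial.*

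*Proof.* Take the threshold and period given by Proposition 4.5, and fix a cell. On this cell, some coordinates are constant, while the others range independently over infinite arithmetic progressions. The function $F$ agrees there with a rational polynomial $R$ in the nonconstant coordinates.

For $Q\in\mathcal P$, let $\widetilde Q$ be the result of substituting the constant coordinates into $Q$. By Lemma 5.3, the polynomial
$$\prod_{Q\in\mathcal P}(R-\widetilde Q)$$
vanishes on a product of infinite sets, so it is zero. One of its factors is therefore zero. For that $Q$, we have $F=Q$ on the whole cell. ∎

Propositions 3.1, 3.2 and 5.4 together prove Theorem 1.3.

## 6 Conclusion

Without a change of type, the simply typed λ-calculus adds only threshold and periodicity tests to the extended polynomials, whatever type of numerals is chosen. By Proposition 3.2, the types $o\to\dots\to o\to o$ already give all these functions, so higher orders contribute nothing. A change of type that does not lower the order adds exactly the ability to use the quotients of the inputs by constants.

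**The role of finiteness.** In [3] and [6], a finite semantics shows that a program sees its input through a finite monoid. That is also its role in Lemma 4.4. We used finiteness in two further ways, both of which constrain the evaluation of a program:

- the gap between the cardinalities of types of different orders forces the output to follow the nesting of the flattened term (Lemma 4.2);
- the fact that an injective self-map of a finite set is surjective forces all blocks of an iteration to contribute equally as soon as three of them contribute (Lemma 5.2).

The second argument is the only one that needs the input and output types to coincide.

**Open questions.** Our results do not cover input types of larger order than the output type. In that case the flattened term may bind variables that are not small, and Lemma 4.2 no longer applies. Three more specific questions also remain.

- Does Theorem 1.3 still hold if $\tau$ may contain product types? The normal form of a numeral is then a branching tree, so the notion of trace has to be generalized.
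- Which functions on words and trees are strictly definable? An answer would extend the theorems of Zaionc and Leivant to arbitrary types.
- Which thresholds and periods can be tested at a given type $\tau$?
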